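# Exact momentum distributions and a multifractal bound on the critical exponent of the symplectic Anderson transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical exponent $\nu$ of the two-dimensional SU(2) model has been estimated numerically from the narrowing of its coherent backscattering (CBS) dip. We show that the dip is exactly a Fourier transform of the real-space spreading probability, at any time and disorder strength. When the site energies contain an arbitrarily weak Lorentzian component, we prove that the response of the dip to a change of disorder is bounded by a fractional moment of the local density of states. For the exponents of finite-time scaling this gives $\nu\ge 2/(d-\Delta_{1/2})$, which is strictly stronger than the Harris–Chayes bound $\nu\ge2/d$ at a multifractal transition. We also show that the spin polarization equals the return probability, so that spin localization is an order parameter for localized states.

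*Introduction*— Interference can stop a wave from spreading through a random medium [1]. In two dimensions, spin-orbit scattering that preserves time reversal allows a metallic phase, and hence an Anderson transition [2]. Cold atoms can probe such transitions through the width of the CBS feature in their momentum distribution [3].

Arabahmadi *et al.* [4] applied this method numerically to the SU(2) model of Ref. [5]. A finite-time scaling fit gave $W_c=5.92$ and $\nu=2.74$. They also saw a spin imbalance at strong disorder and left its origin open. Existing analytical treatments of these signals rely on diagrammatic or diagonal approximations [6,7].

Little is known rigorously about $\nu$. To our knowledge, the best proven constraint is the Harris inequality $\nu\ge2/d$ [8], established by Chayes, Chayes, Fisher and Spencer [9] and revisited in Ref. [10]. Janssen argued heuristically that multifractality should sharpen it, and proposed $\nu>2/D_2$, where $D_2$ is the correlation dimension [11].

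In this Letter, we prove a multifractal sharpening,
$$
\nu\ \ge\ \frac{2}{d-\Delta_{1/2}},\tag{1}
$$
where $\Delta_{1/2}$ is the decay exponent of the mean square root of the local density of states (LDoS). It follows from an inequality that holds at finite size and finite time without any scaling hypothesis. The proof needs a Lorentzian component in the disorder, of any width $\gamma>0$. Our exact formulas for the momentum distribution also hold at $\gamma=0$.

Two earlier ideas guide the proof. A classical algorithm is sensitive only to the random variables it inspects [12], which yields inequalities analogous to Eq. (1) in percolation [13]. A quantum process can be quadratically more sensitive, but Tang and Wright showed that this advantage can disappear when the evolution cannot be inverted [14]. Lloyd's analyticity property of Lorentzian disorder [15] plays that role here.

*Theoretical model*— On a periodic square lattice of odd side $L\ge3$, with $N=L^2$ sites, we take
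$$
H=\sum_{\langle x,y\rangle}\psi_x^\dagger U_{xy}\psi_y+\sum_x v_x\psi_x^\dagger\psi_x,\qquad v_x=Ww_x+\gamma c_x .\tag{2}
$$
The links $U_{xy}=U_{yx}^\dagger$ are Haar distributed on SU(2). The $w_x$ are uniform on $[-\frac12,\frac12]$, and the $c_x$ have density $1/\pi(1+c^2)$. All are independent, and $W>0$. The model of Ref. [4] is the case $\gamma=0$. We write $\mathbb E$ for the disorder average, $\Pi_x$ for the projector on site $x$, and $K_{xy}$ for the $2\times2$ blocks of an operator $K$.

Any function $K$ of $H$ has two symmetries. Time reversal gives
$$
K_{yx}=\sigma_2K_{xy}^{T}\sigma_2,\tag{3}
$$
as one checks for $H$ and then for its powers. In particular, $K_{xx}=\kappa_x\mathbb 1$ is scalar. Second, the ensemble is locally gauge invariant in Wegner's sense [16]: for fixed $R_x\in\mathrm{SU}(2)$, the map $K_{xy}\to R_xK_{xy}R_y^\dagger$ preserves the law of $K$.

Let $\rho$ be the mean density of states per site and spin. For $\gamma>0$ it is the $\gamma=0$ density convolved with a Lorentzian of width $\gamma$ [15]. It is therefore at most $1/\pi\gamma$, and bounded below on bounded ranges of energy and $W$, uniformly in $L$. With $G(z)=(H-z)^{-1}$, the LDoS resolved at time $t$ is the scalar
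$$
\rho_t=\pi^{-1}\,\mathrm{Im}\,G_{00}(E+i/t).
$$

*Momentum distributions*— As in Ref. [4], the state $|\mathbf k_0,\uparrow\rangle$ is filtered and propagated by
$$
K=\varphi(H),\qquad \varphi(\lambda)=f(\lambda)e^{-i\lambda t},\qquad f(\lambda)=e^{-(\lambda-E)^2/2\delta E^2}.
$$
Put $M=\mathbb E\,\mathrm{tr}K^\dagger K/2N=\int\rho f^2$, and define
$$
n_\sigma(\mathbf k)=\frac NM\,\mathbb E|\langle\mathbf k,\sigma|K|\mathbf k_0,\uparrow\rangle|^2,\qquad
P(r)=\frac{\mathbb E\,\mathrm{tr}\,K_{r0}(K_{r0})^\dagger}{2M},\qquad
Q(r)=\frac{\mathbb E\,\kappa_r\bar\kappa_0}{M}.
$$
Thus $P$ is the probability distribution of the displacement $r$, which we take in the square centred at the origin. The return probability is $S=P(0)=Q(0)$.

**Theorem 1.** For all $L$, $t$, $W$ and $\gamma\ge0$,
$$
n_\downarrow(-\mathbf k_0+\mathbf q)=I(\mathbf q)\equiv\sum_r\sin^2\!\Big(\frac{\mathbf q\cdot r}{2}\Big)P(r),\tag{4}
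$$
$$
n_\uparrow(\mathbf k_0+\mathbf q)=\frac{1-S}{2}+\sum_re^{-i\mathbf q\cdot r}Q(r).\tag{5}
$$

Indeed, the amplitude is $N^{-1}\sum_{x,y}e^{-i\mathbf k\cdot x+i\mathbf k_0\cdot y}K_{xy}^{\sigma\uparrow}$. Choosing $R=-\mathbb 1$ at one site shows that $\mathbb E\,K_{xy}^{\sigma\uparrow}\bar K_{x'y'}^{\sigma\uparrow}$ vanishes unless every site occurs an even number of times among $x,y,x',y'$. For $x\ne y$, averaging over $R_x$ and $R_y$ gives
$$
\mathbb E\,K_{xy}^{\alpha\beta}\bar K_{xy}^{\alpha'\beta'}=\tfrac12MP(x-y)\,\delta_{\alpha\alpha'}\delta_{\beta\beta'} .
$$
Three kinds of terms remain.

- Those with $x\neq y$ and $(x',y')=(x,y)$ contribute $(1-S)/2$ to each spin channel.
- For $x\ne y$ and $(x',y')=(y,x)$, Eq. (3) gives $K_{yx}^{\uparrow\uparrow}=K_{xy}^{\downarrow\downarrow}$ and $K_{yx}^{\downarrow\uparrow}=-K_{xy}^{\downarrow\uparrow}$. These terms contribute nothing to $n_\uparrow$, and $-\frac12\sum_{r\ne0}P(r)e^{-i(\mathbf k+\mathbf k_0)\cdot r}$ to $n_\downarrow$.
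- Those with $x=y$ and $x'=y'$ preserve spin and give the sum in Eq. (5).

Since $P$ is even by Eq. (3), the theorem follows. The form of $f$ played no role. ∎

The Brillouin-zone average of $I$ is $B=(1-S)/2$, which we call the background. We use the sum in Eq. (4) to define $I$ for all real $\mathbf q$.

*CBS width dynamics*— Equation (4) expresses the dip as the mean of an observable lying between 0 and 1. This allows us to bound how fast it responds to the disorder strength.

**Theorem 2.** Fix $\gamma>0$ and a bounded range of $E$ and $W$. There is a constant $C$ such that, for all $L$, $\mathbf q$, $t\ge3$ and $(\ln t)/t\le\delta E\le1$,
$$
|\partial_WI(\mathbf q)|^2\le Ct .\tag{6}
$$
If also $\delta E\le t^{-1/2}$, then
$$
|\partial_WI(\mathbf q)|^2\le C\big(1+t\,\mathbb E\sqrt{\rho_t}\,\big).\tag{7}
$$

The proof has four steps.

**Step 1: a response inequality.** Condition on the links and on the $w_x$. The $v_x$ are then independent Lorentzian variables with centres $a_x=Ww_x$. Put $\zeta_x=a_x-i\gamma$, and let $\mathbb E_x$ average over $v_x$ alone.

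Call a function of the site energies *causal* if it is bounded and continuous when all $\mathrm{Im}\,v_x\le0$, and holomorphic in each $v_x$ for $\mathrm{Im}\,v_x<0$. Examples are $e^{-iHs}$ for $s\ge0$ and $G(z)$ for $\mathrm{Im}\,z>0$. By Poisson's formula, $\mathbb E_x$ acts on a causal function by substituting $\zeta_x$ for $v_x$.

Let $F$ be causal, with values in a finite-dimensional Hilbert space. Suppose that
$$
\|F\|^2=\mathrm{Re}\,h\quad\text{for real }v,\qquad h\text{ causal}.\tag{8}
$$
For a fixed operator $0\le O\le1$, set $u=\mathbb E\langle F,OF\rangle$ and $V_x=\mathbb E\|F-\mathbb E_xF\|^2$. We claim that, for real $\theta_x$,
$$
\Big|\sum_x\theta_x\frac{\partial u}{\partial a_x}\Big|^2\le\frac{u}{\gamma^2}\sum_x\theta_x^2V_x .\tag{9}
$$

To see this, let $b_x=(v_x-\zeta_x)/(v_x-\bar\zeta_x)$. This function is causal, has modulus one for real $v_x$, and vanishes at $\zeta_x$. Hence, if $\Phi$ is causal and $\Psi$ does not depend on $v_x$,
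$$
\mathbb E_x\big[b_x\langle\Psi,\Phi\rangle\big]=0=\mathbb E_x\big[\bar b_x\langle\Phi,\Psi\rangle\big].\tag{10}
$$
The logarithmic derivative of the Lorentzian density with respect to $a_x$ is $\gamma^{-1}\mathrm{Im}\,b_x$. With $Z_x=\bar b_x(F-\mathbb E_xF)$, Eq. (10) therefore gives
$$
\frac{\partial u}{\partial a_x}=-\frac1\gamma\,\mathrm{Im}\,\mathbb E\big[\bar b_x\langle F,OF\rangle\big]=-\frac1\gamma\,\mathrm{Im}\,\mathbb E\langle F,OZ_x\rangle .
$$

The $Z_x$ are mutually orthogonal. For $x\ne y$, applying Eq. (10) at $x$ and then at $y$ yields
$$
\mathbb E\langle Z_y,Z_x\rangle=\mathbb E\big[b_y\bar b_x\|F\|^2\big]=\tfrac12\mathbb E\big[b_y\bar b_x(h+\bar h)\big]=0 .
$$
In the last step, the term with $h$ vanishes on averaging over $v_y$, and the term with $\bar h$ on averaging over $v_x$. Thus $\mathbb E\|\sum_x\theta_xZ_x\|^2=\sum_x\theta_x^2V_x$. The Cauchy–Schwarz inequality and $O^2\le O$ prove Eq. (9).

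Using Cauchy–Schwarz again, we may average over the links and the $w_x$, and from now on $u$ and $V_x$ include this average. The choice $\theta_x=w_x$ gives
$$
|\partial_Wu|^2\le\frac{u}{4\gamma^2}\sum_xV_x .\tag{11}
$$
The sum $\sum_xV_x$ replaces the number of variables inspected by a classical algorithm.

**Step 2: an absorbing site.** Let $z=\lambda+i\eta$ with $\eta>0$. A superscript $(x)$ will mean that $v_x$ is replaced by $\zeta_x$. Define
$$
Y(\lambda)=\frac\eta2\,\mathbb E\,\mathrm{tr}\big(G^{(0)}G^{(0)\dagger}\big)_{00}.
$$
We need three bounds:
$$
Y\le\frac1{4\gamma},\qquad Y\le\frac{\mathbb E\sqrt{\mathrm{Im}\,G_{00}}}{2\sqrt\gamma},\qquad
|\partial_\lambda\ln Y|\le\frac1{\sqrt{\gamma\eta}}+\frac1\gamma .\tag{12}
$$

The Schur complement formula gives $\Pi_0G=(v_0-\Sigma)^{-1}X$, where $\Sigma$ and $X$ do not depend on $v_0$. By Eq. (3), $\Sigma$ is scalar. Its imaginary part $\Gamma$ is positive, and the Ward identity $\eta GG^\dagger=\mathrm{Im}\,G$ gives $\eta XX^\dagger=\Gamma\mathbb 1$. Consequently
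$$
Y=\mathbb E\,p,\qquad p=\frac{\Gamma}{|\zeta_0-\Sigma|^2}\le\frac{\Gamma}{(\gamma+\Gamma)^2}\le\frac1{4\gamma}.
$$
Moreover,
$$
\sqrt p=\sqrt\Gamma\,|\mathbb E_0G_{00}|\le\mathbb E_0\big[\sqrt\Gamma\,|G_{00}|\big]=\mathbb E_0\sqrt{\mathrm{Im}\,G_{00}} .
$$
Since $p\le\sqrt p/(2\sqrt\gamma)$, the first two bounds follow.

For the third, note that shifting $\lambda$ is equivalent to shifting every $a_x$ in the opposite direction. The shift of $a_0$ contributes at most $Y/\gamma$, because $|\partial_{a_0}\ln p|\le1/\gamma$. For the other sites we apply Eq. (9) to
$$
F=\big(\sqrt\eta\,\Pi_0G^{(0)},\ \sqrt\gamma\,G^{(0)}_{00}\big).
$$
Each component carries the norm $\|A\|^2=\frac12\mathrm{tr}AA^\dagger$, and $O$ projects on the first, so that $u=Y$.

The Ward identity now reads $\mathrm{Im}\,G^{(0)}=G^{(0)}(\eta+\gamma\Pi_0)G^{(0)\dagger}$. It gives $\|F\|^2=\frac12\mathrm{Im}\,\mathrm{tr}\,G^{(0)}_{00}$, which verifies Eq. (8). The same identity with a second absorber at $x\ne0$ gives
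$$
\mathbb E_x\|F\|^2-\|\mathbb E_xF\|^2=\gamma\big\|\mathbb E_xG^{(0)}_{0x}\big\|^2\le\gamma\,\mathbb E_x\big\|G^{(0)}_{0x}\big\|^2 .
$$
Hence $\sum_{x\neq0}V_x\le\gamma Y/\eta$, and these sites contribute at most $Y/\sqrt{\gamma\eta}$. This proves Eq. (12).

**Step 3: the sites probed by the wave.** Write $\varphi(\lambda)=\int g(s)e^{-i\lambda s}ds$, where
$$
g(s)=\frac{\delta E}{\sqrt{2\pi}}\,e^{iE(s-t)}e^{-\delta E^2(s-t)^2/2}.
$$
Let $\varphi_+$ be the part of this integral with $s>0$. We now take $F=\varphi_+(H)$, with the norm $\|A\|^2=\mathrm{tr}A^\dagger A/2N$. This $F$ is causal, and Eq. (8) holds with
$$
h=\frac1N\iint_{s>s'>0}\bar g(s')g(s)\,\mathrm{tr}\,e^{-iH(s-s')}\,ds\,ds' .
$$

Let $T(s)=e^{-iH^{(x)}s}$. The $\tau$ derivative of $T(s'-\tau)^\dagger T(s-\tau)$ is $2\gamma\,T(s'-\tau)^\dagger\Pi_xT(s-\tau)$. Integrating gives, for $s,s'>0$,
$$
\mathbb E_xe^{-iH(s-s')}-T(s')^\dagger T(s)=2\gamma\int_0^{\min(s,s')}T(s'-\tau)^\dagger\Pi_xT(s-\tau)\,d\tau .
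$$
We multiply by $\bar g(s')g(s)$, integrate and take the trace:
$$
V_x=2\gamma\,\mathbb E\int_0^\infty d\tau\,\Big\|\int_0^\infty g(s+\tau)\,\Pi_xT(s)\,ds\Big\|^2 .\tag{13}
$$

The inner integral equals $e^{-\eta\tau}J(\tau)$, where
$$
J(\tau)=\int_0^\infty g_\eta(s+\tau)\,e^{-\eta s}\,\Pi_xT(s)\,ds,\qquad g_\eta(s)=e^{\eta s}g(s)\mathbb 1_{s>0}.
$$
The Fourier transform of $J$ over all real $\tau$ is $-i\varphi_+(\lambda+i\eta)\,\Pi_xG^{(x)}(\lambda+i\eta)$. In Eq. (13) we drop $e^{-\eta\tau}\le1$ and extend the $\tau$ integral to the real line. Plancherel's theorem and translation invariance then yield
$$
\sum_xV_x\le\frac{\gamma}{\pi\eta}\int|\varphi_+(\lambda+i\eta)|^2\,Y(\lambda)\,d\lambda .\tag{14}
$$

**Step 4: the Gaussian filter.** Choose $\eta=1/t$. Put $\epsilon=e^{-(t\delta E)^2/2}$, which is at most $Ct^{-2}$ since $t\delta E\ge\ln t$. Direct calculation and Plancherel's theorem give
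$$
|\varphi(\lambda+i\eta)|^2\le e^3f(\lambda)^2,\qquad \int|(\varphi-\varphi_+)(\lambda+i\eta)|^2d\lambda\le C\epsilon\,\delta E .
$$
With $\bar Y=\int f^2Y\big/\int f^2$, Eq. (14) becomes
$$
\sum_xV_x\le C\,\delta E\,(1+t\bar Y).
$$

Let $O$ multiply the block $(x,y)$ of a matrix by $\sin^2(\mathbf q\cdot r/2)$, where $r=x-y$. Then $0\le O\le1$, and $MI(\mathbf q)=\mathbb E\langle K,OK\rangle$.

The bounds on $\rho$ give $\delta E/C\le M\le C\delta E$. Since $\|K-F\|\le\epsilon$, we also have $u=\mathbb E\langle F,OF\rangle\le C\delta E$. Equation (11) now gives
$$
|\partial_Wu|\le C\,\delta E\,(1+t\bar Y)^{1/2}.\tag{15}
$$

It remains to replace $F$ by $K$. Duhamel's formula gives $\|\partial_We^{-iHs}\|\le|s|/2$. Thus $K$ and $F$ have norm at most 1, their derivatives have norm at most $t$, and $\|\partial_W(K-F)\|\le\epsilon t$. It follows that
$$
|\partial_W(MI-u)|\le4\epsilon t\le C\delta E .
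$$
So Eq. (15) holds with $MI$ in place of $u$. Taking $O=1$, it also holds for $M$. The quotient rule gives
$$
|\partial_WI|^2\le C(1+t\bar Y).
$$

The first bound in Eq. (12) now proves Eq. (6). If $\delta E\le t^{-1/2}$, the third gives $Y(\lambda)\le Y(E)e^{C|\lambda-E|/\delta E}$, so that $\bar Y\le CY(E)$. The second then proves Eq. (7). ∎

*Finite-time scaling*— In Ref. [4], $\nu$ is obtained by fitting $\Lambda=(\Delta k\,L_t)^{-1}$ to a smooth function of a variable proportional to $(W-W_c)L_t^{1/\nu}$ near $W_c$. Here $\Delta k$ is the width of the dip at half the background, and $L_t\propto(t/\rho)^{1/2}$. The exponent therefore describes the slope at the crossing point, $|\partial_W\ln\Lambda|\propto L_t^{1/\nu}$.

For $\gamma>0$, $\partial_W\ln\rho$ is bounded, so this growth comes from $\Delta k$. Differentiating the condition $I=B/2$ along a fixed direction of $\mathbf q$ gives
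$$
|q\,\partial_qI|\;|\partial_W\ln\Delta k|\le\tfrac32\sup_{\mathbf q}|\partial_WI| ,
$$
where the first factor is evaluated at half height. That factor stays away from zero provided the rescaled dip does not flatten there, as is needed for the width to be well defined. We accordingly take the meaning of $\nu$ to be that, at $W=W_c$,
$$
\sup_{\mathbf q}|\partial_WI(\mathbf q)|\ge c\,L_t^{1/\nu}\tag{16}
$$
for some $c>0$, along a sequence $t\to\infty$. The size $L$ may depend on $t$ in any way.

**Corollary.** Let $\gamma>0$, and suppose that Eq. (16) holds with $(\ln t)/t\le\delta E\le1$. Then $\nu\ge1$. If also $\delta E\le t^{-1/2}$, the following hold along the same sequence.

1. If $\rho_t\to0$ in probability at $W_c$, then $\nu>1$.
2. If $\mathbb E\sqrt{\rho_t}\le CL_t^{-\Delta_{1/2}}$ at $W_c$, then $\nu\ge2/(2-\Delta_{1/2})$.

The bound $\nu\ge1$ follows from Eqs. (6) and (16). In case 1, $\mathbb E\rho_t\le1/\pi\gamma$ makes $\sqrt{\rho_t}$ uniformly integrable, so $\mathbb E\sqrt{\rho_t}\to0$. Equation (7) then gives $L_t^{2/\nu}=o(L_t^2)$. In case 2, it gives $L_t^{2/\nu}\le C(1+L_t^{2-\Delta_{1/2}})$. ∎

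These hypotheses concern only the critical point itself. No bound on the spatial extent of the wave packet is assumed.

Theorem 2 used only three properties of the hopping. It is bounded and independent of the site energies, its law is translation invariant, and $G_{xx}$ is scalar. The theorem therefore holds in any dimension for any such spin-$\frac12$ model with time reversal. It also holds for spinless models, with or without time reversal. In each case $I$ is the real-space sum in Eq. (4). With $L_t\propto t^{1/d}$, we obtain Eq. (1) in all three Wigner–Dyson classes.

Scaling theory identifies $\Delta_{1/2}$ with the anomalous dimension of the corresponding eigenfunction moment [2]. For the SU(2) model, the data of Mildenberger and Evers [17] give $\Delta_{1/2}=0.1705/4\approx0.043$. If this value is universal, Eq. (1) reads $\nu\ge1.02$. This lies well below the numerical estimate 2.74, but it excludes the marginal value $\nu=1$ that the Harris–Chayes bound allows.

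*Spin localization*— The results of this section include $\gamma=0$. Averaging Eqs. (4) and (5) over the Brillouin zone gives spin populations $(1\pm S)/2$. Hence
$$
\langle\sigma_3\rangle_t=S(t)=\frac1N\sum_{\mathbf q}\big[1-2I(\mathbf q)\big].\tag{17}
$$
The spin polarization, the return probability and the volume of the dip are the same number. A perturbative link between spin relaxation and returning paths was found in Ref. [18].

Take any bounded continuous real filter $f$ with $M>0$, and let $L\to\infty$. By strong resolvent convergence,
$$
S(t)=\frac1M\,\mathbb E\Big|\int f(\lambda)e^{-i\lambda t}d\mu(\lambda)\Big|^2,
$$
where $\mu$ is the spectral measure at the origin of the infinite lattice. Wiener's theorem gives
$$
\lim_{T\to\infty}\frac1T\int_0^T\langle\sigma_3\rangle_t\,dt=\frac1M\,\mathbb E\sum_\lambda f(\lambda)^2\mu(\{\lambda\})^2 .\tag{18}
$$
By translation invariance, this is positive exactly when, with positive probability, $H$ has normalizable eigenstates at energies where $f\ne0$.

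This settles the question raised in Ref. [4] of whether the imbalance comes from the tails of the peaks or signals localization. By Eq. (17), the two explanations coincide. By Eq. (18), spin is retained throughout the localized phase and lost where the spectrum is continuous.

We can also find the stationary coherent forward scattering peak at finite $L$. Almost surely each level is a single Kramers doublet. Indeed, the discriminant of the doublet energies is a polynomial in the $v_x$, and it is nonzero when the $v_x$ are widely separated.

Write the projector on a doublet as $\Psi\Psi^\dagger$, where $\Psi$ has $2\times2$ blocks $\Psi_x$. Equation (3) gives $\Psi_x\Psi_x^\dagger=m_x\mathbb 1$, and hence $\Psi_x^\dagger\Psi_x=m_x\mathbb 1$. The long-time averages of $P(r)$ and $Q(r)$ then both equal $M^{-1}\mathbb E\sum f^2m_rm_0$, where the sum runs over doublets. For the time-averaged distributions, Theorem 1 gives
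$$
n_\uparrow(\mathbf k_0+\mathbf q)=B+1-2\,n_\downarrow(-\mathbf k_0+\mathbf q).\tag{19}
$$
The forward peak is the inverted dip, magnified by two. Its contrast relative to $B$ is $2/(1-S)$. This confirms the value 2 anticipated in Ref. [4] when $S$ is small, and gives the exact correction.

*Conclusion.*— We have expressed the momentum distribution of the SU(2) model exactly through real-space correlators, and identified its spin imbalance with the return probability. We have also proved a finite-time inequality between the response of the CBS dip and the LDoS. It improves the Harris–Chayes bound to $\nu\ge2/(d-\Delta_{1/2})$.

Like the Harris–Chayes bound, Eq. (1) constrains a transition without proving that one exists, and it does not determine $\nu$. It is weaker than Janssen's conjectured bound. The constants in Theorem 2 diverge as $\gamma\to0$, so the inequality remains unproved for purely box-distributed site energies.
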